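\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\cal U}}
\newcommand{\Fix}{{\rm Fix}\,}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{5mm}}

\begin{document}
\title{Stability criteria\\ for pseudo-simple heteroclinic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Podvigina and Chossat proved that a pseudo-simple heteroclinic cycle in $\R^4$
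is generically completely unstable if its symmetry group lies in SO(4).
We sharpen this theorem and find how far it extends. For subgroups of SO(4) we
determine the exact codimension of the exceptions and give a stability criterion
for them, which involves the radial eigenvalues. For arbitrary finite subgroups
of O(4) we prove generic complete instability of all pseudo-simple cycles
outside four explicit families. For a generic system in each family we give a
necessary and sufficient condition for fragmentary asymptotic stability.
Finally, we show that the theorem fails for SO($n$) for every $n\ge5$, which
answers a question of the same authors.
\end{abstract}

\section{Introduction}

Consider a smooth system
\begin{equation}\label{ode}
\dot x=f(x),\qquad f(\gamma x)=\gamma f(x)\hbox{ for all }\gamma\in\Gamma,
\end{equation}
where $\Gamma\subset$\,O($n$) is finite. Saddle-sink connections inside
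fixed-point subspaces survive equivariant perturbations, and a closed chain of
them is a robust heteroclinic cycle. The stability of the {\em simple} cycles in
$\R^4$ is well understood through the work of Krupa and Melbourne
\cite{km95,km04} and of Podvigina and Ashwin \cite{pa11}. {\em Pseudo-simple}
cycles, introduced in \cite{pc15}, also consist of equilibria on axes and
connections in planes, but symmetry makes one of their expanding eigenvalues
double. Such a cycle cannot be asymptotically stable. It may still attract a
nearby set of positive measure, and is then called {\em fragmentarily
asymptotically stable} (f.a.s.). Otherwise it is {\em completely unstable}
\cite{op12}.

Podvigina and Chossat \cite[Theorem 1]{pc17} proved that pseudo-simple cycles
with $\Gamma\subset$\,SO(4) are generically completely unstable. For one group
containing reflections they found a cycle that is f.a.s.\ when the double
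expanding eigenvalue is small. They asked whether pseudo-simple cycles can be
f.a.s.\ for $\Gamma\subset$\,SO($n$), $n>4$. Later Chossat, Lohse and Podvigina
\cite{clp18} listed the subgroups of O(4) that admit pseudo-simple cycles,
identified those that admit f.a.s.\ ones, and analysed a family of examples.
They left open the derivation of conditions for fragmentary asymptotic
stability. The purpose of this paper is to give these conditions and to answer
the question about SO($n$).

Section \ref{sec:basic} contains the definitions and tools. In Section
\ref{sec:obstr} we attach an angle to each connection that is fixed by a rotation
of order at least three, and show that the cycle is completely unstable unless
all these angles vanish. This mechanism is due to \cite{pc17}; our version needs
no linearisation and works in any dimension. Theorem \ref{th1}, in Section
\ref{sec:so4}, describes what happens for $\Gamma\subset$\,SO(4) when the angles
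do vanish. If there are $N$ angles, then the systems with a f.a.s.\ cycle form a
set of codimension exactly $N$, for every admissible group. The stability
criterion on this set depends on radial eigenvalues, which play no role for
simple cycles.

Theorem \ref{th2}, in Section \ref{sec:o4}, decides the generic stability of
every pseudo-simple cycle in $\R^4$. Generic complete instability holds except
for four families of cycles, with two or three equilibria up to symmetry, and
for these we give necessary and sufficient conditions. The identification of
the groups overlaps with \cite{clp18}. We obtain it independently, without the
tables of subgroups of O(4), and do not compare the two lists. Our contribution
is the result for individual cycles and the stability conditions.

In Section \ref{sec:rn} we prove Theorem \ref{th3}, a dichotomy for a class of
cycles in $\R^n$. It gives, for each $n\ge5$, a subgroup of SO($n$) and an open
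set of systems with a f.a.s.\ pseudo-simple cycle. The last Section states what
remains open.

\section{Pseudo-simple cycles and their connections}\label{sec:basic}

\subsection{Basic definitions}

Let $\xi_j\ne0$, $j\in\Z$, be equilibria of (\ref{ode}) and let $\kappa_j$ be a
trajectory from $\xi_j$ to $\xi_{j+1}$. We suppose that
$\kappa_{j+m}=\gamma\kappa_j$ for some $\gamma\in\Gamma$ and all $j$, and that
$\xi_1,\dots,\xi_m$ lie in different $\Gamma$-orbits. Any $m$ consecutive
connections form a {\em building block}. As in \cite{km95}, the cycle $X$ is the
union of the $\Gamma$-orbits of all $\xi_j$ and $\kappa_j$. (Remarks
\ref{rem:chain} and \ref{rem:chainn} concern single closed chains in $X$.)

Let $\Delta_j$ be the isotropy subgroup of $\xi_j$ and $\Sigma_j$ that of the
points of $\kappa_j$. Put $L_j=\Fix\Delta_j$ and $P_j=\Fix\Sigma_j$. We assume:
\begin{itemize}
\item[(H1)] $P_j$ is a plane, $L_j=P_{j-1}\cap P_j$ is a line, and $\xi_j$ is a
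hyperbolic sink in $P_{j-1}$ and a hyperbolic saddle in $P_j$;
\item[(H2)] $X$ meets each component of $L_j\setminus\{0\}$ at most once.
\end{itemize}

\begin{definition}
Let $B_\delta(X)$ be the set of points whose forward trajectories stay within
distance $\delta$ of $X$ and converge to $X$. The cycle is {\em f.a.s.} if
$B_\delta(X)$ has positive Lebesgue measure for all $\delta>0$, and {\em
completely unstable} otherwise.
\end{definition}

Fix $\Gamma$ and the subspaces $L_j$, $P_j$, and let $\U$ be the set of
corresponding pairs $(f,X)$. Since $X$ is robust, $\U$ is locally an open set of
equivariant vector fields in the $C^\infty$ topology. A property is {\em generic}
if it holds on an open dense subset of $\U$.

\subsection{Isotropy of the connections}

Let $n=4$. We use the following facts from \cite{pc15}, see also
\cite[Lemma 1]{pc17}. The matrix $J_j=df(\xi_j)$ has orthonormal eigenvectors
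${\bf u}_j\in L_j$, $\bv_j\in P_{j-1}$, $\bw_j\in P_j$ and ${\bf q}_j$, with
eigenvalues $-r_j<0$, $-c_j<0$, $e_j>0$ and $t_j$. These are called radial,
contracting, expanding and transverse. At least one of the lines $\R\bv_j$,
$\R\bw_j$ is $\Delta_j$-invariant. The cycle is {\em pseudo-simple} if for some
$j$ only one of them is. We let $\bv_j$ and $\bw_j$ point to the sides of $L_j$ on
which $\kappa_{j-1}$ and $\kappa_j$ lie.

By a reflection we mean a reflection in a hyperplane, its {\em mirror}. We write
$\D_k\subset$\,O(2) for the dihedral group of order $2k$. The group $\Sigma_j$
acts on $P_j^\perp$ without nonzero fixed vectors, so it is $\Z_{k_j}$ or
$\D_{k_j}$ with $k_j\ge2$. Accordingly we call $\kappa_j$ {\em cyclic} or {\em
dihedral}. We call it {\em binary} if $k_j=2$ and {\em rotational} if $k_j\ge3$.

\begin{lemma}\label{lem:iso}
The following statements hold, as do those obtained by exchanging
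$(\kappa_j,\Sigma_j,\bv_j,-c_j)$ with $(\kappa_{j-1},\Sigma_{j-1},\bw_j,e_j)$.
\begin{itemize}
\item[(i)] $\Delta_j=\Sigma_{j-1}\Sigma_j$.
\item[(ii)] If $\kappa_j$ is rotational, then $\kappa_{j-1}$ is binary and
$t_j=-c_j$.
\item[(iii)] If $\kappa_{j-1}$ and $\kappa_j$ are dihedral, then $\bv_j$ lies on a
mirror of $\Sigma_j$, and $\Delta_j$ is the reflection group $\D_1\times\D_k$,
$k=\max(k_{j-1},k_j)$.
\item[(iv)] If $\kappa_j$ is dihedral and $\kappa_{j-1}$ is cyclic, then
$\Sigma_{j-1}=\Z_2$, the vector $\bv_j$ bisects two adjacent mirrors of
$\Sigma_j$, $t_j=-c_j$, and all reflections in $\Delta_j$ belong to $\Sigma_j$.
\item[(v)] If $\Sigma_{j-1}$ and $\Sigma_j$ are both $\Z_2$ or both $\D_2$, then
$\R\bv_j$ and $\R\bw_j$ are both invariant.
\end{itemize}
\end{lemma}

\proof
By the symmetry of the statement we may suppose that $\R\bw_j$ is invariant. The
kernel of the action of $\Delta_j$ on this line is $\Sigma_j$. Let $\sigma$
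reverse $\bw_j$ and ${\bf q}_j$, and let $\tau$ reverse ${\bf q}_j$ only. The
group $\Sigma_{j-1}$ is diagonal, so it is $\langle\sigma\rangle$ or
$\langle\sigma,\tau\rangle$. Thus $k_{j-1}=2$ and
$\Delta_j=\Sigma_j\cup\sigma\Sigma_j$. Moreover $t_j=-c_j$ whenever
$\Sigma_j\bv_j$ spans $P_j^\perp$. This gives (i) and (ii).

If $\tau\in\Gamma$, then $\tau$ belongs to both $\Sigma_{j-1}$ and $\Sigma_j$,
and $\Delta_j=\langle\sigma\tau\rangle\times\Sigma_j$. This is the case (iii).
Suppose $\tau\notin\Gamma$ and $\Sigma_j$ is dihedral. The element $\sigma$
normalises $\Sigma_j$ and acts on $P_j^\perp$ as $\tau$. So $\tau$ permutes the
mirrors of $\Sigma_j$ without belonging to $\Sigma_j$, and $\bv_j$ is a bisector.
A reflection in $\sigma\Sigma_j$ would have to be $\sigma\tau\notin\Gamma$. This
gives (iv). In (v) both groups are diagonal.
\qed

By (i), the connections of $X$ that leave $\xi_j$ are the images of $\kappa_j$
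under $\Sigma_{j-1}$. Consider a trajectory that stays close to $X$ for all
$t>0$. If it eventually remains near one equilibrium, it lies in a centre-stable
manifold, and such trajectories fill a null set. Otherwise it follows an infinite
chain of connections. Applying an element of $\Sigma_{j-1}$ whenever it arrives
near $\xi_j$, we may suppose that this chain is $\kappa_j,\kappa_{j+1},\dots$ We
call a trajectory {\em attracted} if it is of this second kind and converges to
$X$. If the attracted trajectories fill a null set, $X$ is completely unstable.

\subsection{Local and global maps}

Call $f$ {\em nonresonant} if the eigenvalues $\lambda_i$ of each $J_j$ satisfy no
relation $\lambda_{i'}=\sum m_i\lambda_i$ with integers $m_i\ge0$,
$\sum m_i\ge2$. By Sternberg's theorem \cite{st58}, $f$ is then linear in a
smooth chart at $\xi_j$ that is tangent to the identity. Averaging over $\Delta_j$
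makes the chart equivariant. Let $(u,v,w,q)$ be its coordinates along the four
eigenvectors. After multiplying them by a large constant, we can use the sections
$\{v=1\}$ and $\{w=1\}$. The first meets $\kappa_{j-1}$ at $(u,w,q)=(u_j^0,0,0)$,
and the second meets $\kappa_j$ at $(u,v,q)=0$. For $w>0$ the local map between
them is
\begin{equation}\label{loc}
(u,w,q)\mapsto\bigl(uw^{r_j/e_j},\ w^{c_j/e_j},\ qw^{-t_j/e_j}\bigr).
\end{equation}
The flow along $\kappa_j$ defines the global map $\psi_j$ from $\{w=1\}$ at
$\xi_j$ to $\{v=1\}$ at $\xi_{j+1}$. It is a $\Sigma_j$-equivariant local
diffeomorphism.

\begin{lemma}\label{lem:lin}
Let $f_0$ be nonresonant and $\ell$ finite. Every $f$ near $f_0$ has equivariant
linearising charts of class $C^\ell$. They can be chosen so that the $\ell$-jets
of the maps $\psi_j$ at $0$ tend to those for $f_0$ as $f\to f_0$.
\end{lemma}

\proof
A convergent sequence in a Fr\'echet space has a subsequence of the form
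$f_{1/i}$, where $\mu\mapsto f_\mu$ is a smooth curve \cite[2.8]{krm97}. It is
therefore enough to treat smooth families $f_\mu$. For a family through a
nonresonant equilibrium and any finite $\ell'$, there are charts of class
$C^{\ell'}$ in $(x,\mu)$ that linearise $f_\mu$ for all small $\mu$
\cite{ta71,iy91}. Normalise and average them as above, and extend them by the
flow along the connections. The jets of $\psi_j$ are then continuous in $\mu$.

It remains to compare the new chart at $\mu=0$ with the smooth one. The
transition map $H$ commutes with $\re^{tJ_j}$, so nonresonance gives
$H(x)-x=O(|x|^{\ell'})$. Let $t\to\pm\infty$ in
$H-{\rm id}=\re^{-tJ_j}\circ(H-{\rm id})\circ\re^{tJ_j}$. If $\ell'$ is large, this
shows that the $\ell$-jet of $H-{\rm id}$ vanishes on the stable and unstable
subspaces. Hence both charts give the same jets of $\psi_j$.
\qed

Consequently, finitely many strict inequalities between continuous functions of
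the eigenvalues and of these jets hold on a neighbourhood of any nonresonant
field that satisfies them. We arrange such inequalities with the next Lemma.

\begin{lemma}\label{lem:mod}
The following changes of $f$ can be made within $\U$.
\begin{itemize}
\item[(i)] Let $Y$ be a $\Sigma_j$-equivariant vector field on an invariant
cross-section of $\kappa_j$. Without changing $f$ near the equilibria, we can
compose the flow past this section with $\exp(\mu Y)$ near $\kappa_j$. Here $\mu$
is small, or arbitrary if $Y$ vanishes on $\kappa_j$. We call this {\em
inserting} $Y$.
\item[(ii)] Let $m\ge2$, and let $D\ge0$ be diagonal in the eigenbasis at $\xi_j$,
commute with $\Delta_j$ and satisfy $D\bw_j=0$. Then we can replace $J_j$ by
$J_j-D$.
\end{itemize}
\end{lemma}

\proof
(i) Cut $Y$ off away from $\kappa_j$. In a thin flow box replace $\partial_t$ by
$\partial_t+\mu\varphi(t)Y$, where $\varphi$ is a bump function of integral one.
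Do the same in the symmetric copies of the box.

(ii) Add $-\varphi(x)D(x-\xi_j)$ and its symmetric copies to $f$, where
$\varphi\ge0$ is a radial bump function with $\varphi(\xi_j)=1$. In $P_{j-1}$ the
distance to $\xi_j$ still decreases near $\xi_j$. In $P_j$ take a small rectangle
$|u|\le\eta$, $0\le w\le\eta$, in linear coordinates. For the original field,
$\dot w>0$ there when $w>0$, the flow enters through $u=\pm\eta$, and the side
$w=\eta$ lies in the basin of $\xi_{j+1}$. All three properties persist if the
support of $\varphi$ is small. So both connections persist.
\qed

\section{An obstruction to stability}\label{sec:obstr}

Let $\kappa_j$ be rotational. By Lemma \ref{lem:iso}(ii), $J_j$ and $J_{j+1}$ act
on $P_j^\perp$ as the scalars $-c_j$ and $e_{j+1}$. Only this property and Lemma
\ref{lem:iso}(i) are needed for the Proposition below, so it is valid in any
dimension.

The component $z$ of $x$ in $P_j^\perp$ satisfies $\dot z=A(x)z$, where $A$ is
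smooth and equals the normal derivative of $f$ on $P_j$. Let $A^0$ be the
trace-free part of $A$. Along any trajectory, $z(t)$ is a positive multiple of a
solution of
\begin{equation}\label{trans}
\dot z=A^0(x(t))z.
\end{equation}
The matrix $A^0$ vanishes at $\xi_j$ and $\xi_{j+1}$, so it decays exponentially at
both ends of $\kappa_j$. Hence (\ref{trans}), taken along $\kappa_j$, has an
invertible solution operator $M_j$ from $t=-\infty$ to $t=+\infty$. It commutes
with $\Sigma_j$ and depends continuously on $f$.

\begin{definition}
The connection $\kappa_j$ is {\em aligned} if $M_j\bv_j$ is a positive multiple of
a vector in $\Sigma_j\bw_{j+1}$. We denote by $\U_0$ the closed subset of $\U$ on
which all rotational connections are aligned.
\end{definition}

\begin{proposition}\label{prop:obstr}
If $\kappa_j$ is not aligned, then $X$ is completely unstable.
\end{proposition}

\proof
Suppose that there is an attracted trajectory. Up to symmetry, it contains
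segments that follow $\kappa_{j-1}$, $\kappa_j$ and $\sigma\kappa_{j+1}$
arbitrarily closely, for some fixed $\sigma\in\Sigma_j$. Fix a small $\eta$. Let
the segments start near the point of $\kappa_{j-1}$ at distance $\eta$ from
$\xi_j$, and end near the point of $\sigma\kappa_{j+1}$ at distance $\eta$ from
$\xi_{j+1}$. The initial and final values of $z/|z|$ tend to $\bv_j$ and
$\sigma\bw_{j+1}$.

An orbit that stays in the $2\eta$-ball about a hyperbolic equilibrium $\xi$ for
$0\le t\le T$ satisfies
$|x(t)-\xi|\le C\eta(\re^{-\lambda t}+\re^{-\lambda(T-t)})$, with $C,\lambda>0$
independent of $T$ and $\eta$. So the solution operator of (\ref{trans}) over the
passage near $\xi_j$, or near $\xi_{j+1}$, is $I+O(\eta)$. Between these passages
the operator converges to the one along a compact arc of $\kappa_j$, which is
$M_j+O(\eta)$. Letting $\eta\to0$, we find that $M_j\bv_j$ has the direction of
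$\sigma\bw_{j+1}$.
\qed

In $\R^4$ there are two cases. If $\kappa_j$ is dihedral, then $A^0=0$ on $P_j$
and $M_j=I$, so alignment is not affected by perturbations of $f$. If $\kappa_j$
is cyclic, identify $P_j^\perp$ with $\C$. Then $A^0=\ri\omega$ on $P_j$ with
$\omega$ real, and alignment means that the angle
\begin{equation}\label{theta}
\Theta_j=\arg\bv_j-\arg\bw_{j+1}+\int_{\kappa_j}\omega\,\rd t
\pmod{2\pi/k_j}
\end{equation}
vanishes. Inserting $Y=\ri z$ into $\kappa_j$ adds $\mu$ to $\Theta_j$ and does not
change the other angles of the building block.

\section{Stability of pseudo-simple cycles with $\Gamma\subset SO(4)$}
\label{sec:so4}

\subsection{The criterion}

Two rotational connections are never adjacent, so the binary connections cut the
cycle into {\em stages}. A {\em single} stage is an equilibrium $\xi_j$. A {\em
double} stage is a rotational connection $\kappa_j$ with its two ends. For a
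single stage put
$$a=c_j/e_j,\qquad h=-t_j/e_j,\qquad b=\infty.$$
For a double stage put
\begin{equation}\label{expo}
a=\frac{c_jc_{j+1}}{e_je_{j+1}},\qquad h=0,\qquad
b=\begin{cases}
\min(r_j,c_j)/e_j&\hbox{if }\Sigma_j=\Z_3,\\
\min(r_j,2c_j)/e_j&\hbox{if }\Sigma_j=\Z_k,\ k\ge4,\\
(k-2)c_j/e_j&\hbox{if }\Sigma_j=\D_k.
\end{cases}
\end{equation}
In both cases let $\nu=\min(a,b,1+h)$. For a single stage this is the exponent of
Krupa and Melbourne \cite{km95}.

For a binary connection $\kappa_j$, let $B$ be the $2\times2$ block of
$d\psi_j(0)$ that maps $(v,q)$ to $(w,q)$. Put $\Lambda=\prod|B_{22}|$. Here and
below, products are taken over one building block. The stability condition is
\begin{equation}\tag{S}
\begin{array}{ll}
\hbox{all }\nu>0\hbox{ and }\prod\nu>1,&\hbox{if there is a single stage;}\\[1mm]
\hbox{all }a>1,\hbox{ all }b>1\hbox{ and }\Lambda<1,&\hbox{if all stages are double.}
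\end{array}
\end{equation}

If $\Gamma\subset$\,SO(4), all connections are cyclic, and by Lemma
\ref{lem:iso}(v) a pseudo-simple cycle has a rotational one.

\begin{theorem}\label{th1}
Let $X$ be a pseudo-simple cycle with $\Gamma\subset$\,SO(4), and let $N\ge1$ be
the number of rotational connections in a building block. Let $\Theta$ be the
vector of their angles (\ref{theta}).
\begin{itemize}
\item[(a)] The cycle is completely unstable for every $f$ outside
$\U_0=\{\Theta=0\}$.
\item[(b)] The set $\U_0$ has codimension $N$: every $f$ lies in a smooth family
$f_\mu$, $\mu\in\R^N$, with $\Theta(f_\mu)=\Theta(f)+\mu$.
\item[(c)] On an open dense subset of $\U_0$, the cycle is f.a.s.\ if and only if
{\rm(S)} holds.
\item[(d)] The cycle is f.a.s.\ on a nonempty open subset of $\U_0$.
\end{itemize}
\end{theorem}

For example, for the cycle with $\Gamma\cong\D_3$ studied in
\cite[Section 4]{pc17}, condition (S) reads $\min(r_1,c_1)>e_1$, $c_1c_2>e_1e_2$
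and $\Lambda<1$.

Parts (a) and (b) were proved in Section \ref{sec:obstr}. We prove (c) in a form
that also applies in Section \ref{sec:o4}.

\begin{proposition}\label{prop:A}
Let $\Gamma\subset$\,O(4), and suppose that $\Sigma_j=\Z_2$ for every binary
connection. On an open dense subset of $\U_0$, the cycle is f.a.s.\ if and only
if {\rm(S)} holds.
\end{proposition}

\subsection{Three Lemmas}

The {\em entry} of a trajectory into a stage is its point $(u,w,q)$, $w>0$, on the
first section of the stage. The {\em exit} is its point $(\hat u,\hat v,\hat q)$
on the last section. We call an entry or exit {\em small} if it is close to the
connection. A function of the entry is {\em tame} if it is a $C^1$ function of
$u$, $q$ and finitely many positive powers of $w$, near the values $u=u_j^0$,
$q=w=0$. The subscript $0$ denotes its limit at that point.

\begin{lemma}\label{lem:stage}
Suppose that $f\in\U_0$ has equivariant linearising charts of class $C^\ell$,
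$\ell=1+\max k_j$. Then at every stage
\begin{equation}\label{stage}
\hat v=w^a\alpha,\qquad\hat q=w^hq+w^b\beta,
\end{equation}
where $\hat u$, $\alpha$ and $\beta$ are tame, $\hat u_0=0$ and $\alpha_0>0$. For a
single stage the last term is absent. For a double stage in which $\bv_j$ lies on
a mirror of $\Sigma_j$, we have $\hat q=q(1+o(1))$.
\end{lemma}

\proof
For a single stage this is (\ref{loc}). For a double stage write $k=k_j$, and
choose $\kappa_{j+1}$ among its symmetric copies so that $\bw_{j+1}$ has the
direction of $M_j\bv_j$. Use the complex coordinates $z=v+\ri q$ at $\xi_j$ and
$Z=w+\ri q$ at $\xi_{j+1}$, with the same orientation. By (\ref{loc}), the
trajectory leaves $\xi_j$ at
$$u_*=uw^{r_j/e_j},\qquad z=\rho(1+\ri q),\qquad\hbox{where }\rho=w^{c_j/e_j}.$$
Write $\psi_j(u_*,z)=(U,Z)$. The linear flows in the two charts do not rotate
$P_j^\perp$, so alignment means that $\partial_zZ(0,0)$ is real and positive. The
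function $F(u_*,\rho,q)=Z/\rho$ is of class $C^{\ell-1}$, with $F(0)>0$. Applying
(\ref{loc}) at $\xi_{j+1}$ gives
$$\hat u=U(\rho\,{\rm Re}F)^{r_{j+1}/e_{j+1}},\qquad
\hat v=(\rho\,{\rm Re}F)^{c_{j+1}/e_{j+1}},\qquad
\hat q=\Psi(u_*,\rho,q)=\frac{{\rm Im}F}{{\rm Re}F}.$$
This proves the assertions on $\hat u$ and $\hat v$.

By equivariance, the Taylor expansion of $Z$ in $z$ contains only monomials
$z^i\bar z^{i'}$ with $i-i'\equiv1$ modulo $k$. Those of degree less than $k-1$
have the form $z|z|^{2i}$, and their coefficients are real if $\Sigma_j=\D_k$. Put
$d=\min(k-2,2)$ in the cyclic case and $d=k-2$ in the dihedral case. Then
$\Psi=q+O(\rho^d)$ for $u_*=0$ in the cyclic case, and for all $u_*$ in the
dihedral case. Hence
\begin{equation}\label{Psi}
\Psi=q+u_*\Psi_1+\rho^d\Psi_2
\end{equation}
with $C^1$ functions $\Psi_1$, $\Psi_2$, where $\Psi_1=0$ in the dihedral case.
This is (\ref{stage}) with $b$ as in (\ref{expo}). If $\bv_j$ lies on a mirror,
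then $\Psi$ vanishes for $q=0$, and $\partial_q\Psi(0)=1$ gives the last assertion.
\qed

For the rest of this Section we assume the hypothesis of Proposition
\ref{prop:A}.

\begin{lemma}\label{lem:gen}
On an open dense subset of $\U_0$, Lemma \ref{lem:stage} applies and
\begin{itemize}
\item[(G1)] at each stage $a$, $b$, $1+h$ are distinct, and $\beta_0\ne0$ if the
stage is double;
\item[(G2)] all entries of all the matrices $B$ are nonzero;
\item[(G3)] $\prod\nu\ne1$ if there is a single stage, and $\Lambda\ne1$ otherwise.
\end{itemize}
\end{lemma}

\proof
By a small perturbation near the equilibria, make the eigenvalues algebraically
independent, apart from the equalities forced by symmetry. Restore alignment by
inserting $\ri z$ into the cyclic rotational connections. The field is now
nonresonant, the conditions on the exponents hold, and $r_j\ne dc_j$. Insert
$\partial_u$ into the binary connections to make the values $u_j^0$ at the entries
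nonzero. Every linear field in $(v,q)$ commutes with $\Z_2$, so further insertions
give (G2) and $\Lambda\ne1$.

By (\ref{Psi}), $\beta_0$ is either $u_j^0\Psi_1(0)$ or $\Psi_2(0)$. In the first
case, inserting $\ri u_*z$ into $\kappa_j$ adds $\mu$ to $\Psi_1(0)$. In the second
case we add $\mu$ to $\Psi_2(0)$ by inserting $\ri|z|^2z$ if $\Sigma_j=\Z_k$ with
$k\ge4$, and $\ri\bar z^{k-1}$ otherwise. The latter field commutes with $\D_k$
because the real axis is a bisector, by Lemma \ref{lem:iso}(iv). These insertions
preserve alignment. This proves density, and Lemma \ref{lem:lin} gives a
neighbourhood in $\U_0$ of each field so constructed.
\qed

From now on assume (G1)--(G3). An exit is followed by the entry
\begin{equation}\label{glob}
(w,q)^T=\pm\tilde B\,(\hat v,\hat q)^T,
\end{equation}
where $\tilde B$ is a $C^1$ matrix function of the exit and $\tilde B(0)=B$. The
sign is the element of $\Z_2$ that makes $w>0$. Let $s=\hat q/\hat v$ be the {\em
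slope} of the exit. Choose $K$ so that all the ratios $|B_{2i}/B_{1i}|$ lie in
$(2/K,K/2)$, and call an entry {\em balanced} if $w/K<|q|<Kw$. By (\ref{glob})
there is $K'$ such that a small exit is followed by a balanced entry unless
\begin{equation}\label{slope}
1/K'\le|s|\le K'.
\end{equation}

At a small balanced entry, the three terms in (\ref{stage}) have the different
orders $w^a$, $w^{1+h}$ and $w^b$. Hence $|(\hat v,\hat q)|\asymp w^\nu$, and $|s|$
is very small or very large. (The sign $\asymp$ means that the ratio lies between
two positive constants.) If the exit is small, it follows that the next entry
$(u',w',q')$ is balanced too, and
\begin{equation}\label{power}
w'\asymp w^\nu.
\end{equation}

The other trajectories pass through thin cusps, as happens for simple cycles of
type A \cite{pa11,pl19}. We must show that they can be ignored.

\begin{lemma}\label{lem:null}
Apart from trajectories that fill a null set, every attracted trajectory has
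only balanced entries from some time on.
\end{lemma}

\proof
An attracted trajectory without this property satisfies (\ref{slope}) at all its
late exits. Let $\Omega$ be the set of exits whose trajectories pass through
infinitely many stages, satisfy (\ref{slope}) at every exit, and have all entries
and exits within $\eps$ of the connections. It suffices to show that the Borel set
$\Omega$ is null in the sections for some $\eps>0$. Below, $o(1)$ refers to
$\eps\to0$.

For each stage put $g=\min(a,b)$ and $p=g-h$. By (\ref{stage}), its entry and the
slope of its exit are related by
\begin{equation}\label{cusp}
qw^{-p}=s\,w^{a-g}\alpha-w^{b-g}\beta.
\end{equation}
By (G1) and (\ref{slope}), the modulus of the right side is $\asymp1$, and $p\ne1$.
Thus $|q|\asymp w^p$. We may suppose $p>0$ at every stage, since otherwise
$\Omega$ is empty for small $\eps$.

Take two points of $\Omega$ on the same section, and write $[\phi]$ for the
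absolute difference of the values of a quantity $\phi$ on their trajectories. At
an exit put $(G_1,G_2)^T=\tilde B(1,s)^T$, so that the next entry is
$(w,q)=\pm\hat v(G_1,G_2)$. We claim that there are $K_1,\eps_1>0$ with the
following property for small $\eps$. Suppose that
\begin{equation}\label{cone}
[\log\hat v]\le K_1[s],\qquad[\hat u]\le\eps_1[s]
\end{equation}
at an exit, and that each $G_i$ has the same sign on the two trajectories. Then
(\ref{cone}) holds at the next exit, whose slope $s'$ satisfies $[s']\ge5[s]$.

Indeed, (\ref{cone}) gives $[\hat v]+[\hat q]=o(1)[s]$. Therefore $[G_i]$ differs
from $|B_{i2}|[s]$ by at most $(C\eps_1+o(1))[s]$. By (G2) we can fix $\eps_1$ so
small that $[G_i]\asymp[s]$ for $i=1,2$. Since $|G_2/G_1|\asymp w^{p-1}$, one of
$|G_1|$, $|G_2|$ is $o(1)$ on both trajectories and the other is $\asymp1$. For the
first, $[s]=o(1)[\log|G_i|]$. For the second, $[\log|G_i|]\le C[s]$. So if $Q$ is
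the larger of $[\log w]$ and $[\log|q|]$ at the next entry, then the smaller one,
$[u]$ and $[s]$ are all $o(1)Q$. It follows that $[\phi]=o(1)Q$ for every tame
$\phi$. Taking logarithms in (\ref{cusp}), we obtain
$$(\min(1,p)-o(1))\,Q\le[\,\log|q|-p\log w\,]\le C[s']+o(1)Q.$$
Hence $[s']\ge c_0Q$ for small $\eps$, where $c_0>0$ does not depend on $K_1$. At
the next exit we also have $[\log\hat v']\le(a+o(1))Q$ and $[\hat u']=o(1)Q$. The
claim follows with $K_1=(1+\max a)/c_0$.

Now fix $\hat u$ and $\hat v$ and let $s$ vary. Any two points of $\Omega$ on this
line satisfy (\ref{cone}). Sort these points by the signs of $G_1$ and $G_2$ at the
first $i$ exits. There are at most $4^i$ classes, and by the claim and
(\ref{slope}) each has diameter at most $2K'5^{-i}$ in $s$. So $\Omega$ meets the
line in a null set, and Fubini's theorem completes the proof.
\qed

\subsection{Proofs of Proposition \ref{prop:A} and Theorem \ref{th1}}

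\noindent{\bf Proof of Proposition \ref{prop:A}: }
We work on the set given by Lemma \ref{lem:gen}. If all stages are double and have
$a,b>1$, then (\ref{stage}) gives $(\hat v,\hat q)=(0,q)+o(w)$. By (\ref{glob}), one
passage along a building block then maps a small balanced entry to a balanced
entry with
\begin{equation}\label{mult}
|q'|=(\Lambda+o(1))|q|.
\end{equation}

Suppose (S) holds. All $\nu$ are positive, so small balanced entries lead to small
exits. By (\ref{power}) or (\ref{mult}), every sufficiently small balanced entry
is followed by an infinite sequence of them, with $(w,q)\to0$. The radial
coordinates converge as well, because $\hat u_0=0$. Given $\delta$, the trajectory
stays within $\delta$ of $X$ if the first entry is small enough. Such entries form
a nonempty open subset of the section, so $X$ is f.a.s.

Conversely, suppose $X$ is f.a.s. By Lemma \ref{lem:null} there is an attracted
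trajectory with balanced entries only. Since $w\to0$ along it, (\ref{power}) forces
all $\nu>0$ and $\prod\nu\ge1$. If there is a single stage, (G3) gives (S).
Otherwise every $\nu$ is at most $1$, and hence equal to $1$. Then $a,b>1$ by (G1),
and $\Lambda<1$ by (\ref{mult}) and (G3).
\qed

\noindent{\bf Proof of Theorem \ref{th1}: }
Only (d) remains. By Lemma \ref{lem:mod}(ii) we can increase all $r_j$ and $c_j$,
and decrease $t_j$ at the single stages, while keeping all $e_j$. We thus obtain
$a,b>1$ at the double stages and $\nu>1$ at the single ones. Make the field
nonresonant, and align it by (b). Make $\Lambda<1$ by inserting
$-(v\partial_v+q\partial_q)$ into a binary connection. Now (S) holds on a
neighbourhood in $\U_0$, and (c) applies.
\qed

\begin{remark}\label{rem:chain}
{\rm After a balanced entry, the next $(w,q)$ lies near the line spanned by a
fixed column of $B$, so $w>0$ determines the sign of $q$. From then on the signs
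in (\ref{glob}) repeat from one building block to the next. The trajectories
found above therefore follow a single closed chain in $X$, and some such chain is
itself f.a.s.}
\end{remark}

\section{Stability of pseudo-simple cycles with $\Gamma\subset O(4)$}
\label{sec:o4}

\subsection{Four families of cycles}

Write $\R^4=\C^2$. For $l\ge1$ and $k\ge3$ consider the rotations that send
$(z_1,z_2)$ to
$$(\re^{2\pi\ri/l}z_1,z_2),\qquad(z_1,\re^{2\pi\ri/k}z_2),\qquad(\bar z_1,\bar z_2).$$
Let $\Gamma^+_{l,k}=\D_l\times\D_k$ be generated by them and the reflection
$(z_1,\bar z_2)$. Let $\Gamma^-_{l,k}$ be generated by them and the reflection
$(z_1,\re^{\pi\ri/k}\bar z_2)$. The example in \cite[Section 5]{pc17} has the group
$\Gamma^+_{1,3}$.

\begin{definition}
A cycle is {\em exceptional} if, for a suitable numbering and suitable
orthonormal coordinates, $P_1=\C\times0$, $P_2=\R\times\R$, and one of the
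following holds:
\begin{itemize}
\item[] $\Gamma=\Gamma^\pm_{1,k}$ and $m=2$;
\item[] $\Gamma=\Gamma^\pm_{2,k}$, $m=3$ and $P_3=\ri\R\times\R$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th2}
Let $X$ be a pseudo-simple cycle in $\R^4$, with any finite
$\Gamma\subset$\,O(4).
\begin{itemize}
\item[(a)] If $X$ is not exceptional, it is generically completely unstable.
\item[(b)] If $X$ is exceptional, then generically it is f.a.s.\ if and only if
the condition in the following table holds.
$$\renewcommand{\arraystretch}{1.7}
\begin{array}{c|l}
\Gamma&\hbox{condition}\\ \hline
\Gamma^+_{1,k}&c_1c_2>e_1e_2,\quad\Lambda<1\\
\Gamma^+_{2,k}&c_1c_2c_3>e_1e_2e_3,\quad t_3<0\\
\Gamma^-_{1,k}&c_1c_2>e_1e_2,\quad(k-2)c_1>e_1,\quad\Lambda<1\\
\Gamma^-_{2,k}&\min\Bigl(1,\frac{c_1c_2}{e_1e_2},\frac{(k-2)c_1}{e_1}\Bigr)
\min\Bigl(\frac{c_3}{e_3},1-\frac{t_3}{e_3}\Bigr)>1
\end{array}$$
\item[(c)] For each of the four families and each $k\ge3$, there is a nonempty
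open set of systems with a f.a.s.\ exceptional cycle.
\end{itemize}
\end{theorem}

In particular, generic complete instability holds whenever $\Gamma$ acts
irreducibly, whenever it contains no reflection, and whenever $m\ge4$.

\subsection{Proof of Theorem \ref{th2}(a)}

A cyclic rotational connection is generically not aligned. By Proposition
\ref{prop:obstr} we may therefore assume that all rotational connections are
dihedral and aligned. We distinguish three cases according to the groups of the
binary connections. In the last two cases, Lemma \ref{lem:iso}(v) shows that there
is a rotational connection. We number it $\kappa_1$ and write $k=k_1$. We denote by
$R$ the normal subgroup generated by the reflections in $\Gamma$, and use the
standard facts about its chambers \cite[Chapter 1]{hu90}.

\medskip
\noindent{\em Case 1: both $\Z_2$ and $\D_2$ occur.}
We show that generically there are no attracted trajectories. For an aligned
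dihedral rotational connection $\kappa_j$, the vectors $\bv_j$ and $\bw_{j+1}$ lie in
one $\Sigma_j$-orbit. By Lemma \ref{lem:iso}(iii,iv), its two neighbours are both
dihedral or both cyclic. Hence there is a sequence $\kappa_i,\dots,\kappa_{i'}$ of
dihedral connections with $\Sigma_i=\D_2$, $\Sigma_{i'}=\D_2$,
$\Sigma_{i-1}=\Z_2$ and $\Sigma_{i'+1}=\Z_2$. On the sections of a connection with
group $\D_2$, let $y_1,y_2$ be linear coordinates that vanish on the two mirrors,
and put $\eta=(\log|y_1|,\log|y_2|)$.

Consider the late passages of an attracted trajectory along this sequence, and let
$(u,w,q)$ be the entry at $\xi_i$. By Lemma \ref{lem:iso}(iv) and (\ref{loc}), the
exit has $y_{1,2}=w^{c_i/e_i}(1\pm q)$. Thus $\eta=(c_i/e_i)(\log w,\log w)+o(1)$.
The global map of each binary connection of the sequence preserves the two mirrors,
so it adds a constant vector and $o(1)$ to $\eta$. By Lemmas \ref{lem:iso}(iii) and
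\ref{lem:stage}, each intermediate stage acts on $\eta$ as an affine map, up to
$o(1)$. At the entry to $\xi_{i'+1}$ we therefore have
$$\log|y_1/y_2|=\lambda\log w+K_0+o(1),$$
where $\lambda$ and $K_0$ are continuous functions of the eigenvalues and of the
jets of the global maps.

Let $(u',w',q')$ be this entry. By Lemma \ref{lem:iso}(iv), $y_{1,2}=w'\pm q'$ and
the following exit has $\hat q=q'/w'$. This tends to zero, so $\log|y_1/y_2|\to0$.
As $w\to0$, we must have $\lambda=K_0=0$. But inserting $y_1\partial_{y_1}$ into
$\kappa_{i'}$ adds $\mu$ to $K_0$. By Lemma \ref{lem:lin}, $K_0\ne0$ generically.

\medskip
\noindent{\em Case 2: only $\D_2$ occurs.}
We show that $X$ is exceptional. By Lemma \ref{lem:iso}(iii), every $\Delta_j$ is a
reflection group, so $\Fix R\subset L_j$. Suppose first that $\Fix R\ne0$. Then all
equilibria of $X$ lie on $L_1$, and by (H2) they are $\xi_1$ and $\xi_2$. Their
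unstable manifolds have different dimensions, so $\Gamma$ fixes both. Thus $m=2$
and $\Gamma=\Delta_1=\Gamma^+_{1,k}$, with $\bw_2$ on a mirror.

Now suppose $\Fix R=0$. A closed chamber $\cal C$ of $R$ containing $\kappa_1$ is a
cone over a tetrahedron. The equilibria of $X$ in $\cal C$ lie over vertices, at
most one over each by (H2), and the connections lie over edges. Near such an
equilibrium, $\cal C$ is a fundamental domain for its isotropy group. So exactly
one connection in $\cal C$ enters it and exactly one leaves it, along different
edges. Hence $X\cap\cal C$ is a directed triangle or quadrilateral.

Choose $\kappa_0$ and $\kappa_2$ in $\cal C$. The vectors $\bv_1$ and $\bw_2$ lie in
one closed chamber of $\Sigma_1$, and in one $\Sigma_1$-orbit by alignment, so they
are equal. Thus $\kappa_0$, $\kappa_1$ and $\kappa_2$ lie in a hyperplane, and we have
a triangle. Its other two connections are binary. By Lemma \ref{lem:iso}(iii), the
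isotropy groups at its vertices are $\D_1\times\D_k$, $\D_1\times\D_k$ and
$\D_1\times\D_2$. Every edge of the tetrahedron meets one of these vertices, so all
dihedral angles are $\pi/2$, except for $\pi/k$ along $\kappa_1$. Hence
$R=\Gamma^+_{2,k}$, and the planes are as required. An element of $\Gamma$ that
preserves $\cal C$ preserves the directed triangle and its only rotational
connection, so it is the identity. Therefore $\Gamma=R$ and $m=3$.

\medskip
\noindent{\em Case 3: only $\Z_2$ occurs.}
Again we show that $X$ is exceptional. The rays of $P_1$ that meet the closure of
$\kappa_1$ fill a sector with sides in $L_1$ and $L_2$, which are different rays by
(H2). By Lemma \ref{lem:iso}(iv), the nonzero points of this sector lie on no
mirrors except those of $\Sigma_1$. The generators of $\Sigma_0$ and $\Sigma_2$ act
on $P_1$ by reflecting it in $L_1$ and in $L_2$, so the images of the sector cover
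$P_1$. Since every hyperplane contains a line of $P_1$, we conclude that
$R=\Sigma_1$.

Thus $\Gamma$ preserves $P_1$ and acts on it as $\D_l$ for some $l\ge1$. On
$P_1^\perp$ it acts within the normaliser $\D_{2k}$ of $\Sigma_1=\D_k$. An element
that reverses the orientation of $P_1$ must act on $P_1^\perp$ outside $\D_k$, or
else $\Gamma$ would contain a reflection not in $\Sigma_1$. A product of two such
elements acts on $P_1^\perp$ within $\D_k$, so $\Z_l\times1\subset\Gamma$. Taking
$L_2$ and $\R\bw_2$ as the real axes, we obtain $\Gamma=\Gamma^-_{l,k}$ and
$P_2=\R\times\R$. If $l=1$, then $\Fix\Gamma=L_2$ and $m=2$ by (H2).

Let $l\ge2$. Every fixed-point subspace is the sum of its intersections with $P_1$
and $P_1^\perp$. The axes in $P_2$ are thus $\R\times0$ and $0\times\R$, and
$\xi_3$ lies on the latter by (H2). The plane $P_3$ contains $\xi_3$ and is
orthogonal to $\bv_3\in\R\times0$, so it is $0\times\C$ or $\ri\R\times\R$. If
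$P_3=0\times\C$, then $\kappa_3$ ends on the next axis in this plane, which lies on a
mirror of $\Sigma_1$. The isotropy group of that axis is $\Z_l\times\D_1$. It has
only one fixed-point plane, contrary to (H1). Hence $P_3=\ri\R\times\R$. Now $J_3$
has the two eigenvalues $-c_3$ and $e_3$ on $P_1$ and commutes with $\Z_l$, so $l=2$.
Finally, $\kappa_3$ ends on $\ri\R\times0=L_1$, and so at $\pm\xi_1$ by (H2). Thus
$m=3$.
\qed

\subsection{Proof of Theorem \ref{th2}(b,c)}

(b) The only rotational connection in a building block of an exceptional cycle is
$\kappa_1$, and $\Sigma_1=\D_k$. It is aligned, because $z_2$ is real and keeps its
sign from $\kappa_2$ until the return to $P_1$. For $\Gamma^-_{l,k}$ the binary
connections have the group $\Z_2$, and the last two rows of the table are
Proposition \ref{prop:A}.

For $\Gamma^+_{l,k}$ the binary connections have the group $\D_2$, and one of its
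mirrors is ${\rm Im}\,z_2=0$. This mirror is $q=0$ in every chart. The global maps
of the binary connections therefore satisfy
$$w=(|B_{11}|+o(1))\hat v,\qquad|q|=(|B_{22}|+o(1))|\hat q|.$$
Let $a_*=\prod c_j/e_j$. By Lemma \ref{lem:stage}, the return map on the entry section
at $\xi_1$ satisfies $w'\asymp w^{a_*}$ and
$$|q'|=(\Lambda+o(1))|q|\quad(l=1),\qquad
|q'|\asymp|q|\,w^{-t_3c_1c_2/(e_1e_2e_3)}\quad(l=2).$$
If the condition in the table holds, all small entries converge to the cycle. If
$a_*<1$, then $w$ cannot tend to zero. If $\Lambda>1$ for $l=1$, or $t_3>0$ for $l=2$,
then $q$ cannot tend to zero unless $q=0$. The cases of equality are not generic,
by Lemmas \ref{lem:lin} and \ref{lem:mod}(i).

\medskip
(c) Write $z_1=x_1+\ri x_2$, $z=z_2$ and $\varrho=1-x_1^2-x_2^2-|z|^2$. Consider the
systems
\begin{equation}\label{ex1}
\dot x_1=\varrho x_1-x_2^2+|z|^2,\qquad\dot x_2=(\varrho+x_1)x_2,\qquad
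\dot z=(\varrho-x_1)z,
\end{equation}
\begin{equation}\label{ex2}
\dot x_1=(\varrho+x_2^2-|z|^2)x_1,\quad\dot x_2=(\varrho+|z|^2-x_1^2)x_2,\quad
\dot z=(\varrho+x_1^2-x_2^2)z.
\end{equation}
They commute with $\D_l\times$O(2)$\,\supset\Gamma^\pm_{l,k}$, for $l=1$ and $l=2$
respectively. The unit sphere is invariant and attracting, and its arcs in the
planes $P_j$ form an exceptional cycle. As in the proof of Theorem \ref{th1}(d),
Lemma \ref{lem:mod} lets us satisfy the condition in the table with a nonresonant
field. Lemma \ref{lem:lin} and part (b) complete the proof.
\qed

\begin{remark}
{\rm For $\Gamma^-_{1,k}$, formula (\ref{mult}) shows that $w$ decreases only
geometrically along typical attracted trajectories. The return times then grow
linearly with the number of returns, on an open set of systems.}
\end{remark}

\section{Pseudo-simple cycles in $\R^n$}\label{sec:rn}

In \cite{pc17} a cycle in $\R^n$ is called pseudo-simple if the unstable eigenvalue
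at one of its equilibria is multiple. We consider the following class. Let $n\ge4$
and let $\Gamma$ act on $\R^n=\R\oplus\R\oplus E$ trivially on the first summand, by
a nontrivial character $\chi$ on the second, and absolutely irreducibly on $E$. The
group $\Sigma_1=\ker\chi$ has the fixed-point space $P_1=\R\oplus\R\oplus0$. Suppose
that a unit vector $\be\in E$ has an isotropy subgroup $\Sigma_2$ with fixed-point
space $P_2=\R\oplus0\oplus\R\be$.

Let $X$ be a cycle $\xi_1\to\xi_2\to\xi_1$ with these planes. System (\ref{ex1}), with
$z\in E$, shows that such cycles exist. The eigenvalue $e_2$ has multiplicity $n-2$.

\begin{theorem}\label{th3}
\begin{itemize}
\item[(a)] If $\Sigma_1$ does not act absolutely irreducibly on $E$, then $X$ is
generically completely unstable.
\item[(b)] If it does, then $X$ is f.a.s.\ for a nonempty open set of systems.
\item[(c)] For every $n\ge5$, case (b) occurs for a subgroup of SO($n$) isomorphic to
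the symmetric group $S_{n-1}$.
\end{itemize}
\end{theorem}

\proof
There is an element $\sigma\in\Sigma_2\setminus\Sigma_1$, so
$\Gamma=\Sigma_1\Sigma_2$. Both $J_1$ and $J_2$ are scalar on $E$. Hence
(\ref{loc}), Lemmas \ref{lem:lin} and \ref{lem:mod} and Proposition \ref{prop:obstr}
hold with the same proofs, where $q$ is now a vector in $E$ orthogonal to $\be$. We
may suppose $\bv_1=\bw_2=\be$.

(a) The algebra of linear maps of $E$ that commute with $\Sigma_1$ has dimension
greater than one. Conjugation by $\sigma$ is an involution of this algebra that
fixes only the scalars. So the algebra contains $Y\ne0$ with $\sigma Y=-Y\sigma$. The
kernel of $Y$ is $\Gamma$-invariant, so $Y\be\ne0$, and $\sigma Y\be=-Y\be$ gives
$Y\be\perp\be$. Transport $Y$ by (\ref{trans}) from $t=-\infty$ to a section of
$\kappa_1$, and insert it there. This replaces $M_1$ by a positive multiple of
$M_1\exp(\mu Y)$. The direction of $M_1\exp(\mu Y)\be$ has nonzero derivative at
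$\mu=0$, so it lies outside the finite set $\Sigma_1\be$ for small $\mu\ne0$. Thus
$\kappa_1$ is generically not aligned, and Proposition \ref{prop:obstr} applies.

(b) Let $B$ be the block of $d\psi_2(0)$ that maps $(v,q)$ to $(w,q)$. By Lemmas
\ref{lem:lin} and \ref{lem:mod}, there is a nonempty open set of fields with $C^2$
linearising charts and with $c_1>e_1$, $c_2>e_2$, $\|B\|<1$. A trajectory with entry
$(u,w,q)$ at $\xi_1$ leaves it at $u_*=uw^{r_1/e_1}$, $z=w^{c_1/e_1}(\be+q)$. By
absolute irreducibility, the $E$-component of $\psi_1$ is $\lambda(u_*)z+O(|z|^2)$
with a scalar $\lambda$, which is positive because $M_1=I$. By (\ref{loc}), the exit
from $\xi_2$ satisfies
\begin{equation}\label{exitn}
\hat u=o(1),\qquad\hat v=O(w^{c_1c_2/(e_1e_2)})=o(w),\qquad
\hat q=q+O(w^{c_1/e_1})=q+o(w).
\end{equation}
The next entry therefore satisfies $|(w',q')|\le(\|B\|+o(1))|(w,q)|$. If $w'<0$ we
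apply $\sigma$, which preserves this norm. If $w'=0$ the trajectory converges to
$\xi_1$. So all small entries at $\xi_1$ belong to $B_\delta(X)$.

(c) Let $S_{n-1}$ permute the coordinates in
$E=\{z\in\R^{n-1}:\sum z_i=0\}$, and let $\chi$ be the sign. The determinant on $E$ is
also the sign, so $\Gamma\subset$\,SO($n$). Take $\be$ proportional to
$(n-2,-1,\dots,-1)$. Then $\Sigma_2=S_{n-2}$ has the required fixed-point space. For
$n\ge5$ the alternating group $\Sigma_1=A_{n-1}$ is doubly transitive, so it acts
absolutely irreducibly on $E$.
\qed

For $n=4$ the group in (c) is the group $\D_3$ of \cite[Section 4]{pc17}. It falls
under (a), because $A_3$ is abelian.

\begin{remark}\label{rem:chainn}
{\rm In (c) the chain formed by $\kappa_1$ and $\kappa_2$ alone is also f.a.s.\ on an
open set. Let $\Pi(q)$ be the Vandermonde polynomial of $S_{n-2}$, of degree $d\ge3$,
and use charts of class $C^{d+1}$. By equivariance $\psi_2$ has the form
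$$w'=\beta\Pi(\hat q)+o(|\hat q|^d)+O(\hat v),\qquad
q'=\lambda'(\hat u)\hat q+O(\hat v^2+|\hat q|^2),$$
with a scalar $0<\lambda'<1$. Inserting $\Pi(q)\partial_v$ makes $\beta\ne0$. Take a
small $q$ near a ray on which $\beta\Pi>0$, and $0<w<K|q|^d$ with $K$ large. By
(\ref{exitn}), the inequalities for $w$ hold again at the next return. The direction
of $q$ changes by $O(|q|)$, and these changes have a small sum because $|q|$
decreases geometrically. So $w>0$ at every return, and no symmetry is ever applied.}
\end{remark}

\section{Conclusion}

For subgroups of SO(4), the generic instability theorem of \cite{pc17} always has
exceptions, and their codimension is the number of rotational connections in a
building block. The theorem extends to all finite subgroups of O(4) and all
pseudo-simple cycles outside four families, where Theorem \ref{th2} gives the
stability conditions. It does not extend to SO($n$) for any $n\ge5$.

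Proposition \ref{prop:obstr} holds for every vector field, whereas our criteria hold
on open dense subsets of $\U_0$. We have not treated the degenerate cases, such as
$\Lambda=1$ or $\beta_0=0$, or the bifurcations that occur there. We have also not
computed the stability indices of \cite{pa11}. In dimensions above four, cycles
outside the class of Section \ref{sec:rn} remain to be classified.

\end{document}
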